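# Kantorovich duality for graph causal optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph causal optimal transport is a non-convex problem. We show that, for every transitively closed DAG, its value is the increasing limit of *classical* transport problems between replicated copies of the two models. This gives a Kantorovich duality theorem and the existence of optimal couplings. On finite spaces a polylogarithmic number of replicas suffices, which leads to a complexity trichotomy over all DAGs. We also identify the completion of the graph causal Wasserstein space, prove that it has geodesics and barycentres, and characterise its compact sets. The main tool is a localisation theorem, with polynomial bounds, for finite exchangeable arrays.

## 1. Introduction

### 1.1 The problem and previous results

Let $G$ be a topologically sorted DAG on $V=\{1,\dots,n\}$. Let $\mathcal X=\prod_v\mathcal X_v$ and $\mathcal Y=\prod_v\mathcal Y_v$ be products of Polish spaces. A law $\mu$ on $\mathcal X$ is *$G$-compatible* if
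$$\mu(dx)=\prod_v\mu_v(dx_v\mid x_{\mathrm{pa}(v)}).$$
We call the kernels $\mu_v$ its *mechanisms*.

A coupling of $G$-compatible laws $\mu,\nu$ is *bicausal* if it is $G$-compatible in the variables $(x_v,y_v)$ and its mechanism at $v$ almost surely couples $\mu_v(\cdot\mid x_{\mathrm{pa}(v)})$ with $\nu_v(\cdot\mid y_{\mathrm{pa}(v)})$. This notion is due to Cheridito and Eckstein [2, Cor. 3.5]. *Multicausal* couplings of at most countably many laws are defined in the same way. Put
$$\mathsf P_G=\inf\Big\{\int c\,d\pi:\ \pi\text{ bicausal}\Big\}.$$
When $c$ is the $p$-th power of a metric, $\mathsf P_G=W_{G,p}(\mu,\nu)^p$.

When any two nodes are adjacent, this is adapted transport. There the constraints are linear, duality holds [3], and finite instances are linear programs [4]. Bartl, Beiglböck and Pammer [5] described the completion, its geodesics and its compact sets.

For other graphs the bicausal couplings need not form a convex or closed set. The strongest general results are those of Obłój and Tuchiluş [1]:

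- $W_{G,p}$ is always a metric exactly when $G$ is transitively closed. For other DAGs their corrected metric equals that of the transitive closure.
- Minimisers exist if $G$ is transitively closed and no node has two non-adjacent children.
- Dynamic programming holds for separable costs if $G$ has no *merge*, that is, no node with two non-adjacent parents.

They leave the completion, compactness and barycentres open. Noting that exact computation is NP-hard, they argue that a tractable dual is "most likely out of reach" [1, §4.5].

Two neighbouring results concern independent sources. Free games admit quasi-polynomial approximation [6, 7]. The Gromov–Wasserstein distance is a limit of Wasserstein distances between sampled distance matrices, with an error controlled by the Wasserstein error of empirical measures [8].

### 1.2 Replicas

Unless stated otherwise, $G$ is transitively closed. Put
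$$D_v=\mathrm{pa}(v)\cup\{v\},\qquad r=\max_v|D_v|.$$
Then $u\in\mathrm{pa}(v)$ if and only if $D_u\subsetneq D_v$.

The *replica array* of $\mu$ on an index set $J$ is the family $\mathbf X=(X_v^\beta:v\in V,\ \beta\in J^{D_v})$ generated as follows. Given the entries at earlier nodes, the $X_v^\beta$ are independent, with laws $\mu_v(\cdot\mid X^\beta_{\mathrm{pa}(v)})$. Here and below, $X_u^\beta$ means $X_u^{\beta|_{D_u}}$. Thus each mechanism is run $|J|$ times on each consistent choice of its parents.

For every $\alpha\in J^V$, the vector $X^\alpha=(X^\alpha_v)_v$ has law $\mu$. For the graph $1\to3\leftarrow2$, the array consists of $X_1^a$, $X_2^b$ and $X_3^{abc}\sim\mu_3(\cdot\mid X_1^a,X_2^b)$.

Write $\mu^{[k]}$ for the law of the array on $J=[k]$. Consider the classical transport problem
$$T_k=\inf_{\Gamma\in\Pi(\mu^{[k]},\nu^{[k]})}\int c_k\,d\Gamma,\qquad c_k(\mathbf x,\mathbf y)=k^{-n}\sum_{\alpha\in[k]^V}c(x^\alpha,y^\alpha).$$
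No causality constraint is imposed on $\Gamma$.

### 1.3 New results

**Theorem 1 (duality and existence).** *Let $c:\mathcal X\times\mathcal Y\to[0,\infty]$ be lower semicontinuous. Then $\mathsf P_G$ is attained, $T_k\uparrow\mathsf P_G$, and*
$$\mathsf P_G=\sup\Big\{\int\varphi\,d\mu^{[k]}+\int\psi\,d\nu^{[k]}:\ k\ge1,\ \ \varphi,\psi\in C_b,\ \ \varphi(\mathbf x)+\psi(\mathbf y)\le c_k(\mathbf x,\mathbf y)\Big\}.$$
*If $c$ is the metric of $\mathcal X=\mathcal Y$ and first moments are finite, then*
$$W_{G,1}(\mu,\nu)=\sup\Big\{\int f\,d\mu^{[k]}-\int f\,d\nu^{[k]}:\ k\ge1,\ f\text{ is 1-Lipschitz for }c_k\Big\}.$$
*For every DAG that is not transitively closed, attainment fails for some continuous cost on compact spaces.*

Throughout, $C_r$ denotes a constant depending only on $r$, and $0<\varepsilon<1$.

**Theorem 2 (rate).** *Let $c$ be Borel with values in $[0,1]$, and let $|\mathcal Y|\le N$, where $N\ge3$. Then $0\le\mathsf P_G-T_k\le\varepsilon$ in each of the following cases:*

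*(a) $|\mathcal X|\le N$ and $k\ge(2n\log N/\varepsilon)^{C_r}$;*

*(b) $\mathcal X$ is arbitrary and $k\ge(2nN/\varepsilon)^{C_r}$.*

*In (a), no bound of order $o(\log N)$ holds for fixed small $\varepsilon$.*

**Theorem 3 (trichotomy).** *Fix any DAG $G$. The input, of length $N$, consists of finite spaces, rational mechanisms and a rational cost table with values in $[0,1]$.*

1. *If any two nodes are adjacent, $\mathsf P_G$ is computable in polynomial time.*
2. *If $G$ is transitively closed and has two non-adjacent nodes, $\mathsf P_G$ is computable to within $\varepsilon$ in time $\exp((\log N/\varepsilon)^{O_G(1)})$. Under the Exponential Time Hypothesis, time $N^{(\log N)^{1-o(1)}}$ is necessary for some fixed $\varepsilon$.*
3. *If $G$ is not transitively closed, then for every fixed $\varepsilon$ it is NP-hard to distinguish $\mathsf P_G=0$ from $\mathsf P_G\ge1-\varepsilon$.*

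Case 1 is known [4]. The lower bounds are reductions from known hardness results for games.

For the last theorem let $\mathcal X_v=\mathbb R^{d_v}$ with $d_v\ge1$, and let $\|x\|^p=\sum_v|x_v|^p$ with $1\le p<\infty$. A *latent model* is a $G$-compatible law of variables $(X_v,\Theta_v)_v$, where the hidden states $\Theta_v$ lie in Polish spaces and $\mathbb E\|X\|^p<\infty$. For two latent models and the cost $\|x-y\|^p$, put $W=\mathsf P_G^{1/p}$ and $W^{(k)}=T_k^{1/p}$. Let $\mathcal M_p(G)$ be the space of latent models modulo $W=0$.

**Theorem 4 (the Wasserstein space of causal models).**

*(a) $\mathcal M_p(G)$ is the completion, under $W_{G,p}$, of the $G$-compatible laws with finite $p$-th moment. It is separable and geodesic, and finite weighted families have barycentres.*

*(b) $W(\mathbf m_i,\mathbf m)\to0$ if and only if $W^{(k)}(\mathbf m_i,\mathbf m)\to0$ for every $k$.*

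*(c) A set $\mathcal K$ is relatively compact if and only if its laws of $X$ are relatively compact in the classical distance $W_p$ and $W^{(k)}\to W$ uniformly on $\mathcal K\times\mathcal K$. The first condition alone suffices for all $\mathcal K$ if and only if $G$ has no merge.*

Section 7 gives two further applications, to stochastic teams and to hypergraph property testing.

**Sources of the method.** Replica arrays are DAG-exchangeable in the sense of [9], and are related to the inflation technique [10]. Proposition 7 uses the standard argument behind the Aldous–Hoover theorem [11, Ch. 7]. Conditioning on auxiliary noise, as in Lemma 5, appears in [1]. Theorem 8 is a multiscale form of the entropy conditioning used in [7, 12].

## 2. Preliminaries

We write $\mathsf H$ for entropy, $\mathsf I$ for mutual information, and $\mathrm{TV}\in[0,1]$ for total variation distance. We use Pinsker's inequality $\mathrm{TV}^2\le\mathrm{KL}/2$. We also use a consequence of the chain rule: if $U_1,\dots,U_m$ are conditionally independent given $C$, and $F$ takes finitely many values, then
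$$\sum_{l=1}^m\mathsf I(U_l;F\mid C)\le\mathsf I(U_1,\dots,U_m;F\mid C)\le\mathsf H(F).\tag{1}$$

### 2.1 Arrays and symmetries

An *array of arity at most $r$* on $J$ has finitely many types of entries. The entries of each type are indexed by all tuples in $J$ of a fixed length between $1$ and $r$. The *support* of an entry is the set of indices in its tuple. We use the following notation:

- $\mathbf Z[B]$ consists of the entries with support contained in $B$.
- For disjoint $S,A$, the *block* $\mathbf Z(S|A)$ consists of the entries whose support $E$ satisfies $E\setminus A=S$.

Thus the blocks $\mathbf Z(T|A)$, $T\subseteq S$, partition $\mathbf Z[S\cup A]$. An array is *exchangeable* if every bijection $B\to B'$ between subsets of $J$ carries the law of $\mathbf Z[B]$ to that of $\mathbf Z[B']$.

Replica arrays have further symmetries. Fix $v\in V$, $\gamma\in J^{\mathrm{pa}(v)}$ and $b,b'\in J$. The associated *swap* exchanges $b$ and $b'$ in the $v$-coordinate of every index $\beta$ that has a $v$-coordinate and satisfies $\beta|_{\mathrm{pa}(v)}=\gamma$. By transitivity, swaps commute with restriction to each $D_u$. They therefore preserve replica laws and the cost $c_k$.

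Call a joint law of arrays indexed in this way *symmetric* if it is invariant under each swap, applied to all the arrays simultaneously. Symmetry is preserved by restriction to a smaller index set. For finite $J$, swaps generate a finite group that is transitive on $J^V$ and contains the diagonal action of every permutation of $J$. Hence symmetric laws are exchangeable, also for infinite $J$.

When $V\subseteq J$, write $X=(X_v)_v$ for the vector $X^\alpha$ with $\alpha(v)=v$. Averaging over the group gives, for $k\ge n$,
$$T_k=\inf\{\mathbb E\,c(X,Y):(\mathbf X,\mathbf Y)\text{ is a symmetric coupling of }\mu^{[k]},\nu^{[k]}\}.\tag{2}$$
The same formula holds for all $k$ with any fixed $\alpha$. By restriction, $T_k$ is nondecreasing.

If $\pi$ is bicausal, then $\pi^{[k]}$ is a symmetric coupling of $\mu^{[k]}$ and $\nu^{[k]}$. Therefore
$$T_k\le\mathsf P_G.\tag{3}$$

### 2.2 Networks

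Order the subsets of a finite set $Q$ linearly by $\prec$, with smaller sets first. A family $(\zeta_S)_{S\subseteq Q}$ of random variables in standard Borel spaces is a *network* if each $\zeta_S$ is conditionally independent of $\zeta_{\prec S}=(\zeta_T)_{T\prec S}$ given $\zeta_{\subsetneq S}=(\zeta_T)_{T\subsetneq S}$.

In a replica array, the support of an entry contains the supports of its parents. The array can therefore be generated block by block. For $A$ disjoint from the other sets named, this gives three facts.

- **(R1)** The family $(\mathbf X(S|A))_{S\subseteq Q}$ is a network.
- **(R2)** For pairwise disjoint $Q_l$, the arrays $\mathbf X[Q_l\cup A]$ are conditionally independent given $\mathbf X[A]$.
- **(R3)** Given the blocks $\mathbf X(T|A)$, $T\subsetneq D_v$, the variable $X_v$ has law $\mu_v(\cdot\mid X_{\mathrm{pa}(v)})$.

**Lemma 5 (assembly).** *Let $(\mu^i)$ be at most countably many $G$-compatible laws, and let $(\zeta_S)_{S\subseteq V}$ be a network. Suppose that $Z_v=(X^i_v)_i$ is a function of $\zeta_{D_v}$ and that*
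$$\mathcal L(X_v^i\mid\zeta_{\subsetneq D_v})=\mu_v^i(\cdot\mid X^i_{\mathrm{pa}(v)})\quad\text{for all }i,v.\tag{4}$$
*Then the network can be realised together with a random variable $R$ so that:*

- *each $\zeta_S$ is a function of $R$ and $(Z_u:D_u\subseteq S)$;*
- *$\mathcal L(Z\mid R)$ is almost surely a multicausal coupling of the $\mu^i$.*

*Proof.* Let $R=(R_S)_S$ be independent uniform variables, and generate the network in the order $\prec$. If $S$ is not one of the $D_v$, realise $\zeta_S$ as a function of $\zeta_{\subsetneq S}$ and $R_S$. If $S=D_v$, first draw $Z_v$ from its conditional law given $\zeta_{\subsetneq S}$, using fresh randomness independent of $R$. Then realise $\zeta_S$ as a function of $\zeta_{\subsetneq S}$, $Z_v$ and $R_S$.

The first assertion follows by induction. In particular, $\zeta_{\subsetneq D_v}$ is a function of $R$ and $Z_{\mathrm{pa}(v)}$. Given $R$, the $Z_v$ are thus generated in a topological order, by kernels depending only on $Z_{\mathrm{pa}(v)}$. By (4), these kernels almost surely have the required marginals. ∎

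The next lemma shows that symmetry enforces (4), exactly or approximately.

**Lemma 6.** *Let $\mathbf Z$ be a symmetric coupling on $J\supseteq V$, one of whose components $\mathbf Y$ is a replica array of $\nu$. Let $A\subseteq J\setminus V$ and $m=|J\setminus(V\cup A)|\ge1$. Let $F$ be a function of the blocks $\mathbf Z(T|A)$, $T\subsetneq D_v$, that determines $Y_{\mathrm{pa}(v)}$. Put*
$$\Delta=\mathbb E\,\mathrm{TV}\big(\mathcal L(Y_v\mid F),\ \nu_v(\cdot\mid Y_{\mathrm{pa}(v)})\big).$$
*If $m=\infty$, then $\Delta=0$. If $\mathcal Y_v$ is finite, then $\Delta\le\sqrt{|\mathcal Y_v|/m}$. If $F$ takes finitely many values, then $\Delta\le\sqrt{\mathsf H(F)/(2m)}$.*

*Proof.* Let $\gamma$ be the identity on $\mathrm{pa}(v)$. For $b\notin V\cup A$, put $U_b=Y_v^{(\gamma,b)}$. The swap of the indices $v$ and $b$ at $(v,\gamma)$ moves only entries whose support contains $D_v$ or contains $b$. It therefore fixes $F$, so $(F,U_b)$ has the law of $(F,Y_v)$.

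Given $Y_{\mathrm{pa}(v)}$, the $U_b$ are i.i.d. with law $\lambda=\nu_v(\cdot\mid Y_{\mathrm{pa}(v)})$. Let $\hat\lambda$ be the empirical measure of a finite number $l\le m$ of them. Then $\mathcal L(Y_v\mid F)=\mathbb E[\hat\lambda\mid F]$. Since $\lambda$ is a function of $F$, every Borel set $B$ satisfies
$$\mathbb E\,|\mathbb P(Y_v\in B\mid F)-\lambda(B)|\le\mathbb E\,|\hat\lambda(B)-\lambda(B)|\le\sqrt{\mathbb E\lambda(B)/l}.$$
Letting $l\to\infty$ proves the first claim. Summing over singletons and applying Cauchy–Schwarz proves the second. For the third, (1) gives $m\,\mathsf I(Y_v;F\mid Y_{\mathrm{pa}(v)})\le\mathsf H(F)$, and we apply the inequalities of Pinsker and Jensen. ∎

## 3. Duality and existence

**Proposition 7.** *Let $\mathbf Z$ be a symmetric coupling of at most countably many replica arrays on $\mathbb N$. Then the law of $Z$ is a mixture of multicausal couplings.*

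*Proof.* Choose an infinite set $A\subseteq\mathbb N\setminus V$ with infinite complement, and put $\zeta_S=\mathbf Z(S|A)$ for $S\subseteq V$. Lemma 6 gives (4). By Lemma 5, it remains to show that $(\zeta_S)$ is a network.

Fix $S\ne\emptyset$. For $B$ disjoint from $S$, let $\mathcal F_B=\sigma(\mathbf Z(T|B):T\subsetneq S)$. Take $B=\mathbb N\setminus S$. Then $\mathcal F_B$ is generated by all entries whose support does not contain $S$, so
$$\sigma(\zeta_{\subsetneq S})=\mathcal F_A\subseteq\sigma(\zeta_{\prec S})\subseteq\mathcal F_B.$$

Let $f$ be a bounded function of finitely many entries of $\zeta_S$. There is a bijection $S\cup A\to\mathbb N$ that fixes $S$ pointwise and fixes every index used by $f$. By exchangeability, $\mathbb E[f\mid\mathcal F_A]$ and $\mathbb E[f\mid\mathcal F_B]$ have the same $L^2$ norm. The first is an orthogonal projection of the second, so they are equal. A monotone class argument gives the network property. ∎

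**Proof of Theorem 1.** Let $T_\infty=\sup_kT_k$. By (2), choose symmetric couplings $\Gamma_k$ of cost at most $T_k+1/k$. Their restrictions to $[j]$ lie in the weakly compact set $\Pi(\mu^{[j]},\nu^{[j]})$. Along a diagonal subsequence these restrictions converge for every $j$.

The limits are consistent and symmetric, so they define a symmetric coupling on $\mathbb N$. By lower semicontinuity it satisfies $\mathbb E\,c(X,Y)\le T_\infty$. By Proposition 7, some bicausal $\pi$ has $\int c\,d\pi\le T_\infty$. Together with (3), this proves attainment and $\mathsf P_G=T_\infty$. The two dual formulas follow by applying classical Kantorovich duality [13, Thm. 5.10] to each $T_k$.

Now suppose $G$ is not transitively closed. Choose $i\to j\to l$ with no edge $i\to l$, and make all other spaces singletons. Let $\mu=\nu$ be uniform on $\{0,1\}\times(\mathbb R/\mathbb Z)\times\{0,1\}$, and let
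$$c=\operatorname{dist}(x_j,y_j)+\mathbf 1\{x_l\oplus y_l\ne x_i\}.$$
For small $t>0$, the coupling
$$Y_i=X_i,\qquad Y_j=X_j+tX_i,\qquad Y_l=X_l\oplus\mathbf 1\{Y_j\ne X_j\}$$
is bicausal and costs at most $t$. Thus $\mathsf P_G=0$.

A bicausal coupling of cost zero would have $Y_j=X_j$. Then $(X_j,Y_j)$ would be independent of $X_i$, and hence so would $(X_l,Y_l)$. The indicator in $c$ would have mean $1/2$, a contradiction. ∎

## 4. The localisation theorem

In the next theorem, $\mathbf Y$ may depend on the whole of $\mathbf X$. The conclusion is that, on a small set of indices, it can be imitated by a local rule.

**Theorem 8.** *Let $q,r\ge1$ be integers, $L\ge1$ and $0<\delta<1$. There are integers $M\le K\le(2qL/\delta)^{C_r}$, with $K-M\ge LM^r/\delta^2$, for which the following holds.*

*Let $k\ge K$ and $Q=[q]$. Let $(\mathbf X,\mathbf Y)$ be exchangeable on $[k]$, where $\mathbf X$ is a replica array and $\mathbf Y$ has arity at most $r$. Suppose the types of $\mathbf Y$ have finite alphabets whose sizes have product at most $e^L$.*

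*Then there are sets*
$$\emptyset=A_r\subseteq\dots\subseteq A_0=A\subseteq[k]\setminus Q,\qquad|Q\cup A|\le M,$$
*with the following property. Put $\eta_S=\mathbf Y(S|A_{|S|})$, taken to be empty if $|S|>r$. The law $\mathbb P$ of $(\mathbf X[Q\cup A],(\eta_S)_{S\subseteq Q})$ is within $\delta$ in total variation of the law $\mathbb P^*$ obtained in two steps:*

1. *Draw $\mathbf X[Q\cup A]$ from its true law.*
2. *In the order $\prec$, draw each $\eta_S$ from its true conditional law given only $\mathbf X[S\cup A]$ and $\eta_{\subsetneq S}$.*

*Proof.* Put $M_r=q$. For $j=r,r-1,\dots,0$, define
$$m_j=\big\lceil(r+1)q^rLM_j^r/\delta^2\big\rceil,\qquad M_{j-1}=M_j+qm_j.$$
Let $M=M_0$ and $K=M_{-1}$. These satisfy the stated bounds.

For any choice of the sets $A_j$, the chain rule gives $\mathrm{KL}(\mathbb P\,\|\,\mathbb P^*)=\sum_{S\subseteq Q}\kappa_S$, where
$$\kappa_S=\mathsf H\big(\eta_S\mid\mathbf X[S\cup A],\eta_{\subsetneq S}\big)-\mathsf H\big(\eta_S\mid\mathbf X[Q\cup A],\eta_{\prec S}\big).$$

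For an integer vector $s=(s_1,\dots,s_r)$ with $0\le s_j\le m_j$, take nested sets with $|A_{j-1}\setminus A_j|=qs_j$. Then $q+|A_j|\le M_j$. For $1\le j\le\min(q,r)$ and a $j$-set $S$ disjoint from $A$, define
$$h_j(s)=\mathsf H\big(\eta_S\mid\mathbf X[S\cup A],\eta_{\subsetneq S}\big).$$
By exchangeability this depends only on $j$ and $s$. Since $\eta_S$ is part of $\mathbf Y[S\cup A_j]$, we have $0\le h_j\le LM_j^r$.

Now choose the $s_j$ independently and uniformly from $\{0,\dots,m_j-1\}$.

*Nonempty $S$.* Let $S\subseteq Q$ with $1\le|S|=j\le r$. Choose a $q$-set $B\supseteq Q\setminus S$ disjoint from $S\cup A$, and add $B$ to each of $A_0,\dots,A_{j-1}$. This replaces $s$ by $s+e_j$ and leaves $\eta_S$ unchanged.

The new conditioning variables in $h_j$ include $\mathbf X[Q\cup A]$. They also include all of the old $\eta_{\prec S}$. To see this, let $S'\prec S$ and $T=S'\cap S$. Then $T\subsetneq S$, $S'\setminus T\subseteq B$ and $A_{|S'|}\subseteq A_{|T|}$. Hence every entry of $\eta_{S'}$ belongs to $\mathbf Y(T\,|\,A_{|T|}\cup B)$, which is the new $\eta_T$.

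Conditioning reduces entropy, so
$$\kappa_S\le h_j(s)-h_j(s+e_j).$$
The average over $s_j$ telescopes, giving $\mathbb E_s\kappa_S\le LM_j^r/m_j$.

*The empty set.* Here $\kappa_\emptyset=\mathsf I(\mathbf Y[A];\mathbf X[Q\cup A]\mid\mathbf X[A])$. There are $m_0$ disjoint $q$-sets in $[k]\setminus A$, and each gives the same mutual information in place of $Q$. By (R2) and (1),
$$\kappa_\emptyset\le\mathsf H(\mathbf Y[A])/m_0\le LM_0^r/m_0.$$

Summing over $S$,
$$\mathbb E_s\,\mathrm{KL}(\mathbb P\,\|\,\mathbb P^*)\le\sum_{j=0}^r\binom qj\frac{LM_j^r}{m_j}\le\delta^2.$$
Some $s$ therefore has $\mathrm{KL}\le\delta^2$, and Pinsker's inequality finishes the proof. ∎

Put $\xi_S=\mathbf X(S|A)$ and $\zeta_S=(\xi_S,\eta_S)$. By (R1),
$$\mathbb P^*=\prod_S\mathbb P(d\xi_S\mid\xi_{\subsetneq S})\;\mathbb P(d\eta_S\mid\xi_S,\zeta_{\subsetneq S}).\tag{5}$$
Thus $(\zeta_S)$ is a network under $\mathbb P^*$. When $Q=V$, (R3) shows that $X$ satisfies (4) in this network.

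## 5. Rate and complexity

**Proof of Theorem 2.** Let $(\mathbf X,\mathbf Y)$ be any symmetric coupling on $[k]$. Apply Theorem 8 with $Q=V$, $L=\log N$ and $\delta=\varepsilon/(3n+1)$. Under $\mathbb P^*$, condition (4) holds for $X$. We show that it nearly holds for $Y$, and then correct $Y$.

Apply Lemma 6 under $\mathbb P$, with $F=\zeta_{\subsetneq D_v}$ and $m\ge k-M$. In case (a), $\mathsf H(F)\le2LM^r$ and $m\ge LM^r/\delta^2$. In case (b), a suitable $C_r$ ensures $m\ge N/\delta^2$. In both cases $\Delta\le\delta$.

The quantity $\Delta$ is the total variation distance between $\mathcal L(F,Y_v)$ and $\mathcal L(F)\otimes\nu_v$. Each of these laws moves by at most $\delta$ when $\mathbb P$ is replaced by $\mathbb P^*$. Hence
$$\mathbb E^*\,\mathrm{TV}\big(\mathcal L^*(Y_v\mid\zeta_{\subsetneq D_v}),\ \nu_v(\cdot\mid Y_{\mathrm{pa}(v)})\big)\le3\delta.\tag{6}$$

Generate the network (5), and immediately after $\zeta_{D_v}$ generate an additional variable $Y_v'$. Do this using $\zeta_{\subsetneq D_v}$, $Y_v$, $Y'_{\mathrm{pa}(v)}$ and fresh randomness. Choose the rule so that, given $\zeta_{\subsetneq D_v}$ and $Y'_{\mathrm{pa}(v)}$, the pair $(Y_v,Y'_v)$ is a maximal coupling of
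$$\mathcal L^*(Y_v\mid\zeta_{\subsetneq D_v})\quad\text{and}\quad\nu_v(\cdot\mid Y'_{\mathrm{pa}(v)}).$$
The kernels generating the $\zeta_S$ are unchanged.

Appending $Y'_v$ to $\zeta_{D_v}$ gives a network in which both $X$ and $Y'$ satisfy (4). By Lemma 5, the law of $(X,Y')$ is a mixture of bicausal couplings. Considering the first node at which $Y$ and $Y'$ differ, (6) gives
$$\mathbb P^*(Y\ne Y')\le\sum_v\mathbb P^*\big(Y_v\ne Y'_v,\ Y_{\mathrm{pa}(v)}=Y'_{\mathrm{pa}(v)}\big)\le3n\delta.$$
Therefore $\mathsf P_G\le\mathbb E^*c(X,Y')\le\mathbb E\,c(X,Y)+\varepsilon$. Now use (2) and (3).

For the lower bound, take two isolated nodes. Let $X_1=(i,\sigma)$ be uniform on $[m]\times\mathbb F_2$, let $\mathcal Y_1$ be a point, and let $X_2,Y_2$ be uniform on $\mathbb F_2^m$. For $c=\mathbf 1\{(x_2+y_2)_i\ne\sigma\}$, every bicausal coupling costs $1/2$.

Given the replicas $(i_a,\sigma_a)_{a\le k}$, choose $f\in\mathbb F_2^m$ with $f_{i_a}=\sigma_a$ at the first occurrence of each value $i_a$. Put $Y_2^b=X_2^b+f$. This couples the replica laws and shows that $T_k\le k/m$. Here $\log N$ is of order $m$. ∎

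**Proof of Theorem 3.** Case 1 is [4, Lemma 3.11]. In case 2, $T_k$ is a linear program with at most $N^{2k^r}$ variables and coefficients of bit length polynomial in $N$ and $k^n$. Theorem 2(a) gives the running time.

For the lower bounds, consider a two-player game with questions $(s,t)$, answers in $\mathbb Z_m$, and payoff $g(s,t,a,b)\in[0,1]$. Its value $\omega$ is the largest expected payoff when $a$ depends only on $s$ and $b$ only on $t$. Private randomisation does not change $\omega$. We use two known facts.

- For independent questions, approximating $\omega$ to within a sufficiently small constant requires time $N^{(\log N)^{1-o(1)}}$ under the Exponential Time Hypothesis [6].
- For general questions and any fixed $\varepsilon$, distinguishing $\omega=1$ from $\omega\le\varepsilon$ is NP-hard [14].

Represent a player by a node with $x=(s,u)$, where $u$ is uniform on $\mathbb Z_m$ and independent of $s$, and with $y$ uniform on $\mathbb Z_m$. Read the answer as $y-u$. Every coupling gives a randomised strategy. Conversely, every strategy $a(s)$ gives the coupling $y=u+a(s)$. Use the cost $1-g$, and make all unused nodes trivial.

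In case 2, place the players at two non-adjacent nodes. Bicausal couplings are then products, so $\mathsf P_G=1-\omega$ for any game with independent questions.

In case 3, take $i\to j\to l$ with no edge $i\to l$, and place the first player at $i$. Let $x_j=t$ be drawn from its conditional law given $s$, and let $\mathcal Y_j$ be a point. Let $x_l$ and $y_l$ be uniform on $\mathbb Z_m$, whatever their parents, and read the second answer as $y_l-x_l$. The coupling mechanism at $j$ is forced, and the one at $l$ may depend on $t$ and nothing else. Thus $\mathsf P_G=1-\omega$ for an arbitrary game. ∎

## 6. Proof of Theorem 4

Every coupling of the observed parts of two replica arrays lifts to a coupling of the full arrays. Hence $W^{(k)}$ is a classical Wasserstein distance between the observed replica laws. By Theorem 1,
$$W=\sup_kW^{(k)}.\tag{7}$$
In particular, $W$ is a pseudometric, and it vanishes exactly when all observed replica laws agree. We use two constructions.

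*Images.* Let $Z$ be $G$-compatible, and let $f_v$ be Borel functions of $Z_{D_v}$ with finite $p$-th moments. Write $[f(Z)]$ for the latent model with observations $f_v(Z_{D_v})$ and hidden states $Z_v$. Its observed array is obtained by applying $f$ to the replica array of $Z$. By (7),
$$W([f(Z)],[g(Z)])^p\le\mathbb E\|f(Z)-g(Z)\|^p.\tag{8}$$
If $Z$ is a multicausal coupling of latent models $\mathbf m_i$, its $i$-th observed component $X^i$ has the observed replica laws of $\mathbf m_i$. Thus $[X^i]=\mathbf m_i$ in $\mathcal M_p(G)$.

*Gluing.* Symmetric couplings of replica arrays can be glued conditionally independently along a chain or a star. The result is symmetric, because it is determined by its pair laws and its conditional independences, and swaps preserve both.

**Completeness.** Suppose $W(\mathbf m_i,\mathbf m_{i+1})\le4^{-i}$ for $i\ge1$. Glue the infinite replica arrays of optimal couplings along this chain. Proposition 7 yields a multicausal coupling $Z$ with
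$$\sum_i2^{ip}\,\mathbb E\|X^i-X^{i+1}\|^p\le\sum_i2^{-ip}\le1.$$
So $X^i$ converges almost surely and in $L^p$ to some $X^\infty$, with $X_v^\infty$ a function of $Z_v$. By (8), $\mathbf m_i\to[X^\infty]$.

**Density.** Realise the mechanisms of a latent model using independent uniform variables $U_v$. By transitivity, the model has the same observed replica laws as some $[f(U)]$. Separability now follows from (8) and the separability of $L^p$.

Approximate each $f_v$ in $L^p$ by a function $g_v$ that is constant on the cubes of side $1/m$ in $[0,1]^{D_v}$. After a small perturbation, $g_v$ takes distinct values on distinct cubes. Then $g_v(U_{D_v})$ determines which interval contains $U_v$. The law of $g(U)$ is consequently $G$-compatible: its mechanism at $v$ reads the parents' intervals from their values, draws $U_v$, and applies $g_v$. Its replica laws are those of $[g(U)]$. By (8), finitely supported laws without hidden states are dense.

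**Geodesics.** Let $Z$ be an optimal coupling with observed components $X,Y$. By (8) and the triangle inequality, $t\mapsto[(1-t)X+tY]$ is a geodesic.

**Barycentres.** Given $\mathbf m_1,\dots,\mathbf m_l$ and weights $\lambda_i>0$, let
$$c(x^1,\dots,x^l)=\min_z\sum_i\lambda_i\|z-x^i\|^p.$$
This function is continuous. It has a Borel minimiser $z$ for which $z_v$ depends only on $(x^i_v)_i$.

The symmetric couplings of the infinite arrays of the $\mathbf m_i$ form a weakly compact set, so $\mathbb E\,c$ attains a minimum $b$ on it. Gluing over any candidate $\mathbf m$ shows that $b\le\sum_i\lambda_iW(\mathbf m,\mathbf m_i)^p$. By Proposition 7, some multicausal coupling has $\mathbb E\,c\le b$. By (8), the model $[z(X^1,\dots,X^l)]$ is a barycentre. This proves (a).

**Convergence.** One direction of (b) follows from (7). For the other, suppose $W^{(k)}(\mathbf m_i,\mathbf m)\to0$ for every $k$. Choose a finitely supported $\nu$ with $W(\mathbf m,\nu)\le\varepsilon$.

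Convergence for $k=1$ makes the $p$-th moments uniformly integrable. So there is $\tau\ge1$ such that truncating the cost at $\tau$ changes the cost of any coupling of any $\mathbf m_i$ with $\nu$ by at most $\varepsilon^p$. Apply Theorem 2(b) to the truncated cost divided by $\tau$. We obtain $k$, independent of $i$, with
$$W(\mathbf m_i,\nu)^p\le W^{(k)}(\mathbf m_i,\nu)^p+2\varepsilon^p.$$
Hence $\limsup_iW(\mathbf m_i,\mathbf m)\le4\varepsilon$, proving (b).

**Compactness.** The first condition in (c) is necessary because $W^{(1)}\le W$. The second is necessary by Dini's theorem. Conversely, the first condition makes the observed $k$-replica laws tight, with uniformly integrable $p$-th moments. So $\mathcal K$ is totally bounded for each $W^{(k)}$. The second condition transfers this to $W$, and completeness gives relative compactness.

*Graphs without merges.* Suppose $G$ has no merge, so that each $D_v$ is a chain. Under the first condition, (8) lets us round the observations to fixed finite sets with uniformly small error. It therefore suffices to show that all models with observations in fixed finite sets form a totally bounded family. We use induction on $n$, the empty graph being trivial.

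If $G$ is disconnected, use product couplings. Otherwise node $1$ is a parent of every other node. Given its full state $z$, a model $\mathbf m$ continues as a model $\mathbf m_z$ on $G-1$. Choose a finite $\varepsilon$-net $(\mathbf n_j)$ for such models, and let $j(z)$ be the first index with $W(\mathbf m_z,\mathbf n_j)\le\varepsilon$. This is measurable by (7).

Let $\mathbf m'$ have root state $(X_1,j(z))$ and continue as $\mathbf n_{j(z)}$. A $k$-replica array consists of $k$ independent roots, each followed by an array on $G-1$. Coupling these continuations optimally gives $W^{(k)}(\mathbf m,\mathbf m')\le\varepsilon$ for every $k$, so $W(\mathbf m,\mathbf m')\le\varepsilon$. The models $\mathbf m'$ are parametrised by the law of $(X_1,j)$, which lies in a finite-dimensional simplex. Maximal coupling of the roots shows that this parametrisation is continuous. This completes the induction.

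*Graphs with a merge.* Suppose $u,v$ are non-adjacent parents of $w$. Let $\mathbf m_l$ have independent uniform hidden states $\Theta_u,\Theta_v\in\mathbb F_2^l$. Let the first coordinate of $X_w$ be $\sigma=(-1)^{\langle\Theta_u,\Theta_v\rangle}$, and let everything else vanish. These models satisfy the first condition.

In a bicausal coupling of $\mathbf m_l$ and $\mathbf m_{l'}$, the pairs $(\Theta_u,\Theta_u')$ and $(\Theta_v,\Theta_v')$ are independent. Expanding over the values of $\Theta'_u,\Theta'_v$ writes $\mathbb E\,\sigma\sigma'$ as a sum of $4^{l'}$ terms $\pm\mathbb E[\sigma f(\Theta_u)g(\Theta_v)]$, with $0\le f,g\le1$. The Hadamard matrix has operator norm $2^{l/2}$, so each term is at most $2^{-l/2}$ in absolute value. Since $|\sigma-\sigma'|=1-\sigma\sigma'$,
$$W(\mathbf m_l,\mathbf m_{l'})\ge1-4^{l'}2^{-l/2}.$$
Thus $(\mathbf m_l)$ has no Cauchy subsequence. ∎

## 7. Two further applications

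### 7.1 Stochastic teams

In the team problems of [1], agent $v$ observes $X_{D_v}$ and chooses an action in $\mathcal Y_v$. For a Borel loss $\ell$ with values in $[0,1]$, let $\operatorname{val}(\mu)$ be the infimum of $\mathbb E\,\ell(X,Y)$ over such policies. Define
$$\widehat{\operatorname{val}}_k=\min_{\mathbf y}\ k^{-n}\sum_{\alpha\in[k]^V}\ell(X^\alpha,y^\alpha),$$
where the actions $y_v^\beta$ are chosen after seeing the entire replica array.

**Theorem 9.** *If $|\mathcal Y|\le N$, $N\ge3$ and $k\ge(2n\log N/\varepsilon)^{C_r}$, then*
$$\operatorname{val}(\mu)-\varepsilon\le\mathbb E\,\widehat{\operatorname{val}}_k\le\operatorname{val}(\mu).$$

The bound does not depend on the state spaces and requires no continuity.

*Proof.* Applying a policy to each replica gives the upper bound. For the lower bound, let $\mathbf Y$ be a measurable choice of minimiser and symmetrise the law of $(\mathbf X,\mathbf Y)$. Then $\mathbb E\,\ell(X,Y)=\mathbb E\,\widehat{\operatorname{val}}_k$.

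Apply Theorem 8 with $\delta=\varepsilon$, and then apply Lemma 5 to (5) with the single law $\mu$. Given $R$, the vector $X$ has law $\mu$ and each $Y_v$ is a function of $X_{D_v}$. Hence $\operatorname{val}(\mu)\le\mathbb E^*\ell(X,Y)\le\mathbb E\,\ell(X,Y)+\varepsilon$. ∎

### 7.2 Hypergraph property testing

Let $\mathcal H$ be an $r$-uniform hypergraph on a finite set $\Omega$. A *colouring* $\chi$ assigns one of at most $N$ colours, $N\ge3$, to each ordered $r$-tuple of distinct vertices. Let $q\ge r$, and let $\phi$ be any $[0,1]$-valued function of a hypergraph and a colouring on $[q]$. Put
$$\Phi(\mathcal H)=\min_\chi\ \mathbb E\,\phi\big((\mathcal H,\chi)[u_1,\dots,u_q]\big),$$
where the $u_i$ are uniformly random distinct vertices. Let $\Omega_k$ be a uniformly random $k$-subset of $\Omega$.

**Theorem 10.** *If $(2q\log N/\varepsilon)^{C_r}\le k\le|\Omega|$, then*
$$\Phi(\mathcal H)-\varepsilon\le\mathbb E\,\Phi(\mathcal H[\Omega_k])\le\Phi(\mathcal H).$$

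*Proof.* Restricting optimal colourings shows that $\mathbb E\,\Phi(\mathcal H[\Omega_k])$ is nondecreasing in $k$. This gives the upper bound.

Take $K$ from Theorem 8 with $L=\log N$ and $\delta=\varepsilon/3$. We may assume $k\ge K^2/\delta$. Let $\mathbf X$ consist of $K$ independent uniform vertices, which is a replica array for a one-node graph. These vertices are distinct with probability at least $1-\delta$.

Pull $\mathcal H$ back to a hypergraph $\mathcal H_{\mathbf X}$ on $[K]$. Let $\mathbf Y$ be a uniformly random optimal colouring of it, with a fixed default colour on tuples with repeated indices. The pair $(\mathbf X,\mathbf Y)$ is exchangeable, and Theorem 8 gives
$$\mathbb E^*\phi(\mathcal H_{\mathbf X}[Q],\mathbf Y[Q])\le\mathbb E\,\Phi(\mathcal H_{\mathbf X})+\delta\le\mathbb E\,\Phi(\mathcal H[\Omega_K])+2\delta.$$

By exchangeability, the kernel generating $\eta_S$ depends only on $|S|$ and commutes with relabellings of $S$. On null conditioning events we let it output the default colour, which preserves this property.

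Draw $(\mathbf X[A],\eta_\emptyset)$. Then run these kernels on all nonempty subsets of $\Omega$ of size at most $r$, smaller sets first, giving each vertex $u$ the $\mathbf X$-value $u$. This produces a random colouring of $\Omega$. Its restriction to distinct $u_1,\dots,u_q$ has the $\mathbb P^*$-law of $\mathbf Y[Q]$ given $\mathbf X[Q]=(u_1,\dots,u_q)$. Therefore
$$\Phi(\mathcal H)\le\mathbb E^*\phi+\delta\le\mathbb E\,\Phi(\mathcal H[\Omega_k])+3\delta.\qquad∎$$

Measure the distance between two hypergraphs, or two colourings, by the fraction of $r$-sets on which they differ. Suppose each colouring $\chi$ determines a hypergraph $\bar\chi$, by a fixed symmetric rule applied to the colours on each $r$-set. Let $\mathcal P'$ be a nonempty property of colourings of $\Omega$, and let $\mathcal P=\{\bar\chi:\chi\in\mathcal P'\}$.

**Corollary 11.** *Suppose a test inspecting $q$ random vertices distinguishes, with probability $2/3$, members of $\mathcal P'$ from colourings at distance more than $\varepsilon$ from $\mathcal P'$. Then $\operatorname{dist}(\mathcal H,\mathcal P)$ can be estimated to within $2\varepsilon$, with probability $2/3$, by inspecting $(2q\log N/\varepsilon)^{C_r}$ vertices.*

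*Proof.* If $|\Omega|$ is below the stated bound, read all of $\mathcal H$. Otherwise, repeat the test $O(\log(2/\varepsilon))$ times to reduce its error to $\varepsilon$, and let $\rho(\chi)$ be the resulting rejection probability. Put
$$\Psi(\mathcal H)=\min_\chi\,[\operatorname{dist}(\mathcal H,\bar\chi)+\rho(\chi)].$$
Taking $\chi\in\mathcal P'$ gives $\Psi\le\operatorname{dist}(\mathcal H,\mathcal P)+\varepsilon$. Every $\chi$ is either within $\varepsilon$ of $\mathcal P'$ or has $\rho(\chi)\ge1-\varepsilon$. In both cases the bracket is at least $\operatorname{dist}(\mathcal H,\mathcal P)-\varepsilon$.

The function $\Psi/2$ has the form $\Phi$, with $O(q\log(2/\varepsilon))$ in place of $q$ and with $\phi$ allowed to depend on $|\Omega|$. By Theorem 10, averaging over $O(\varepsilon^{-2})$ independent samples estimates $\Psi$ to within $\varepsilon$. ∎

Taking $\mathcal P'=\{\chi:\bar\chi\in\mathcal P\}$ shows that testing implies distance estimation with polynomial loss in every uniformity. For graphs, the implication is due to Fischer and Newman [15], and polynomial loss was recently proved by Carenini and Seth [16]. For hypergraphs, the implication was proved using regularity [17]. General $\mathcal P'$ is the nondeterministic testing of Lovász and Vesztergombi [18], for which [19] gives iterated-exponential bounds. To my knowledge, the polynomial bounds for $r\ge3$ and for nondeterministic testing are new.

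The exponents $C_r$ in this paper grow rapidly with $r$ and are not claimed to be optimal. In particular, Theorem 3 leaves open the exact power of $\log N$ in case 2.

## References

1. J. Obłój, V. Tuchiluş, *Graph causal optimal transport and Wasserstein distances*, arXiv preprint, August 2026.
2. P. Cheridito, S. Eckstein, *Optimal transport and Wasserstein distances for causal models*, arXiv:2303.14085.
3. J. Backhoff, M. Beiglböck, Y. Lin, A. Zalashko, *Causal transport in discrete time and applications*, SIAM J. Optim. 27 (2017).
4. S. Eckstein, G. Pammer, *Computational methods for adapted optimal transport*, Ann. Appl. Probab. 34 (2024).
5. D. Bartl, M. Beiglböck, G. Pammer, *The Wasserstein space of stochastic processes*, J. Eur. Math. Soc. 28 (2026).
6. S. Aaronson, R. Impagliazzo, D. Moshkovitz, *AM with multiple Merlins*, arXiv:1401.6848.
7. F. Brandão, A. Harrow, *Quantum de Finetti theorems under local measurements with applications*, arXiv:1210.6367.
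8. A. Xu, *Distance-matrix Wasserstein statistics for scalable Gromov–Wasserstein learning*, arXiv:2605.14981.
9. P. Jung, J. Lee, S. Staton, H. Yang, *A generalization of hierarchical exchangeability on trees to directed acyclic graphs*, arXiv:1812.06282.
10. M. Navascués, E. Wolfe, *The inflation technique completely solves the causal compatibility problem*, J. Causal Inference 8 (2020).
11. O. Kallenberg, *Probabilistic Symmetries and Invariance Principles*, Springer, 2005.
12. P. Raghavendra, N. Tan, *Approximating CSPs with global cardinality constraints using SDP hierarchies*, SODA 2012.
13. C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
14. S. Arora, C. Lund, R. Motwani, M. Sudan, M. Szegedy, *Proof verification and the hardness of approximation problems*, J. ACM 45 (1998); R. Raz, *A parallel repetition theorem*, SIAM J. Comput. 27 (1998).
15. E. Fischer, I. Newman, *Testing versus estimation of graph properties*, SIAM J. Comput. 37 (2007).
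16. G. Carenini, C. Seth, *Testing implies distance estimation with polynomial loss*, arXiv:2611.04276.
17. F. Joos, J. Kim, D. Kühn, D. Osthus, *A characterization of testable hypergraph properties*, arXiv:1707.03303.
18. L. Lovász, K. Vesztergombi, *Non-deterministic graph property testing*, Combin. Probab. Comput. 22 (2013).
19. M. Karpinski, R. Markó, *Explicit bounds for nondeterministically testable hypergraph parameters*, arXiv:1509.03046.
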